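\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp thresholds for subgraph counts in nonhamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_{n,d}=K_d\vee(dK_1\cup K_{n-2d})$ and $m=\lfloor (n-1)/2\rfloor$. F\"uredi, Kostochka and Luo proved that for $n\ge 4dt+3d^2+5t$, the graph $H_{n,d}$ has the most copies of every $t$-vertex graph $F$ among nonhamiltonian $n$-vertex graphs of minimum degree at least $d$. For $t\ge100$ and $d<m$ we find the exact range of this statement: it holds if and only if $H_{n,d}$ has at least as many copies of the star $K_{1,t-1}$ as $H_{n,m}$. For all $d$ and $t$, the threshold on $n$ is at most $4dt$ and equals $t/(1-2^{-1/d})+O(d)$.

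We also solve the problem for every minimum degree. If $n\ge Ct^2/\ln t$, then some $H_{n,r}$ with $d\le r\le m$ is extremal, and the order $t^2/\ln t$ is best possible. The optimal $r$ can lie far from both $d$ and $m$. These results settle the two questions raised by F\"uredi, Kostochka and Luo.

\medskip\noindent
{\bf Mathematics Subject Classification:} 05C35, 05C45.\\
{\bf Keywords:} Generalized Tur\'an problems, hamiltonian cycles, minimum degree.
\end{abstract}

\section{Introduction}

We write $N(v)$ and $\deg(v)$ for the neighborhood and the degree of a vertex $v$, and $(a)_b=a(a-1)\cdots(a-b+1)$. An \emph{embedding} of $F$ into $G$ is an injection $V(F)\to V(G)$ that maps edges to edges, and $N(G,F)$ is the number of embeddings. Throughout, $m=\lfloor (n-1)/2\rfloor$.

For $1\le r\le m$, the graph $H_{n,r}$ consists of a clique of order $n-r$ and an independent set of $r$ further vertices, all joined to the same $r$ vertices of the clique. The graph $K'_{n,r}$ consists of cliques of orders $n-r$ and $r+1$ with one common vertex. Both graphs are nonhamiltonian and have minimum degree $r$. For $1\le d\le m$, put
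\[
\ex_d(n,F)=\max\{N(G,F):\ G\text{ is nonhamiltonian},\ |V(G)|=n,\ \delta(G)\ge d\}.
\]
The case $F=K_2$ was solved by Ore~\cite{Ore61} for $d=1$, and by Erd\H os in general.

\begin{thm}[Erd\H os~\cite{Erdos}]
For $1\le d\le m$, $\ \ex_d(n,K_2)=\max\{N(H_{n,d},K_2),N(H_{n,m},K_2)\}$.
\end{thm}

Stability versions appear in~\cite{LN,FKL0}. F\"uredi, Kostochka and Luo~\cite{FKL} proved the same formula for cliques and for stars. For arbitrary $F$ they obtained the following.

\begin{thm}[\cite{FKL}]\label{old}
If $F$ has $t\ge3$ vertices and $n\ge 4dt+3d^2+5t$, then $\ex_d(n,F)=N(H_{n,d},F)$.
\end{thm}

Let $n_0(d,t)$ be the least $n_0\ge\max\{t,2d+1\}$ such that $\ex_d(n,F)=N(H_{n,d},F)$ for all $n\ge n_0$ and all $t$-vertex graphs $F$. Two questions are raised in~\cite{FKL}. The first is whether $n_0(d,t)$ always has order $dt$; the authors note that they can prove this for $d=O(t^{3/2})$. The second is whether $\ex_d(n,F)$ can exceed the number of embeddings of $F$ into each of $H_{n,d}$, $K'_{n,d}$ and $H_{n,m}$.

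Later work deals with special graphs $F$. Without a degree condition, Li and Zhan~\cite{LZ} settled the case of paths, and Lin, Wang and You~\cite{LWY} that of cycles, for all lengths. See~\cite{LYZ} for more on stars. Liu, Ning and Wang~\cite{LNW} showed that if a graph parameter does not decrease under adding edges or under Kelmans operations, then its maximum over the graphs above is attained by some $H_{n,r}$ with $d\le r\le m$. However, a Kelmans operation can decrease $N(G,F)$, already for $F=2K_2$. Blekherman and Patel~\cite{BP} applied such operations to arbitrary $F$ at the cost of a lower-order error. Our results are exact and do not use these operations.

\section{Results}

Our main theorem says that the star is the only obstruction in Theorem~\ref{old}.

\begin{thm}\label{exact}
Let $n\ge t\ge100$ and $1\le d<m$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\ex_d(n,F)=N(H_{n,d},F)$ for every graph $F$ on $t$ vertices.
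\item[(ii)] $N(H_{n,d},K_{1,t-1})\ge N(H_{n,m},K_{1,t-1})$.
\end{enumerate}
\end{thm}

Condition (ii) is an explicit inequality in $n,d,t$; see~\eqref{sigma}. The next theorem answers the first question.

\begin{thm}\label{threshold}
For all $d\ge1$ and $t\ge2$ we have $n_0(d,t)\le4dt$ and
\[
n_0(d,t)=\frac{t}{1-2^{-1/d}}+O(d),
\]
where the implied constant is absolute. Moreover, $n_0(1,t)=2t-2$ for $t\ge100$.
\end{thm}

In particular, $n_0(d,t)\sim dt/\ln2$ when $d,t\to\infty$. We then remove the dependence of $n$ on $d$.

\begin{thm}\label{all}
There is an absolute constant $C$ such that if $F$ has $t\ge2$ vertices and $n\ge Ct^2/\ln t$, then for every $1\le d\le m$,
\begin{equation}\label{formula}
\ex_d(n,F)=\max_{d\le r\le m}N(H_{n,r},F).
\end{equation}
On the other hand, \eqref{formula} fails for $F=2K_{t/2}$ and $d=m$ whenever $t$ is even, $n$ is odd, and $4t<n\le t^2/(4\ln(t+2))$.
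\end{thm}

Unlike for edges, cliques and stars, the intermediate values of $r$ are needed in~\eqref{formula}. This answers the second question, even for fixed $F$ and large $n$.

\begin{thm}\label{middle}
For all $0<\xi<\alpha<1/2$ and $\zeta>0$ there is a graph $F$ with the following property. If $n$ is large and $d=\lfloor\xi n\rfloor$, then every $r$ attaining the maximum in~\eqref{formula} satisfies $|r-\alpha n|<\zeta n$, and
\[
\ex_d(n,F)>\max\{N(H_{n,d},F),N(K'_{n,d},F),N(H_{n,m},F)\}.
\]
\end{thm}

Section~\ref{s3} describes maximal nonhamiltonian graphs, and Section~\ref{s4} contains the counting lemmas. Theorems~\ref{exact} and~\ref{threshold} are proved in Section~\ref{s5}, formula~\eqref{formula} in Section~\ref{s6}, and the remaining statements in Section~\ref{s7}.

\section{The structure of saturated graphs}\label{s3}

As in~\cite{FKL}, a nonhamiltonian graph is \emph{saturated} if adding any edge makes it hamiltonian. In an $n$-vertex saturated graph, any two nonadjacent vertices are joined by a hamiltonian path, and their degree sum is at most $n-1$~\cite{Ore60}.

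The last assertion of the next lemma is essentially \cite[Lemma 10]{FKL}. The new part is~\eqref{S}, which we prove with P\'osa's rotations~\cite{Posa}. It says that a vertex of $D$ with many neighbors in $K\setminus S$ has correspondingly small degree.

\begin{lem}\label{structure}
Let $G$ be an $n$-vertex saturated graph with $\delta(G)\ge d\ge1$. There are an integer $r$ with $d\le r\le m$, a partition $V(G)=D\cup K$, and a set $S\subseteq K$ such that $|S|=r\le|D|$ and
\begin{equation}\label{S}
\deg(x)+\tfrac14|N(x)\cap(K\setminus S)|\le r\qquad\text{for all }x\in D.
\end{equation}
If $r<m$, then $|D|=r$. If $r=d<m$, then $G$ is $H_{n,d}$ or $K'_{n,d}$.
\end{lem}

\begin{proof}
The inequality $r\ge d$ will follow from~\eqref{S}. If at most $m$ vertices have degree greater than $m$, take $r=m$ and let $K=S$ be an $m$-set containing them.

Otherwise, note that these vertices are pairwise adjacent. Let $K$ be a maximal clique containing them, and let $D=V(G)\setminus K$. Then $|K|\ge m+1$ and $1\le|D|\le m+1$. Each $x\in D$ has degree at most $m$ and a nonneighbor in $K$, so there is a hamiltonian path from $x$ to $K$. We write $v^-,v^+$ for the predecessor and the successor of $v$ on a path. We have:
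\begin{equation}\label{pred}
\text{\emph{on a hamiltonian path from $x\in D$ to $c\in K$, every $v\in N(x)$ has $v^-\in D$.}}
\end{equation}
Indeed, otherwise $x\ldots v^-\,c\ldots v\,x$ is a hamiltonian cycle. In particular, $\deg(x)\le|D|$.

\medskip
{\bf Case 1:} $|D|\le m$. Put $r=|D|$. Choose $x_0\in D$ of maximum degree, let $f=r-\deg(x_0)$ and $L=N(x_0)\cap K$, and let $S$ be an $r$-set with $L\subseteq S\subseteq K$. It suffices to show that every $x\in D$ has at most $4f$ neighbors in $K\setminus L$. If $f=0$, then each $c\in K\setminus L$ has degree at most $n-1-r=|K|-1$, so it has no neighbor in $D$.

Let $f\ge1$, and let $Q$ be a hamiltonian path from $x_0$ to some $c\in K$. The set $P=\{v^-:v\in N(x_0)\}$ lies in $D$, and $|D\setminus P|=f$. Let $W$ be the set of vertices in $K\setminus L$ that are consecutive on $Q$ with a vertex of $D$.

Call a maximal subpath of $Q$ inside $K$ a \emph{run}. Every vertex of $W$ is an end of a run. A run whose first vertex is not in $L$ is preceded by a vertex of $D\setminus P$, so there are at most $f$ such runs. At most one run of order at least two starts in $L$: if two such runs start at $v$ and $w$, in this order, then
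\[
x_0\ldots v\;w^+\ldots c\;v^+\ldots w\;x_0
\]
is a hamiltonian cycle. Hence $|W|\le2f+1$.

For $z\in P$, apply~\eqref{pred} to the hamiltonian path $z\ldots x_0\,z^+\ldots c$. All its edges other than $x_0z^+$ belong to $Q$, so $N(z)\cap K\subseteq L\cup W$. Now let $x\in D$. By~\eqref{pred}, the vertices of $N(x)$ have distinct neighbors in $D$, namely their predecessors on a hamiltonian path from $x$ to $K$. For vertices in $K\setminus(L\cup W)$, these neighbors must lie in $D\setminus P$. Thus $x$ has at most $f+|W|\le4f$ neighbors in $K\setminus L$, proving~\eqref{S}.

If $r=d$, then $f=0$ and any vertex of $D$ can serve as $x_0$. So all vertices of $D$ have the same neighborhood $L$ in $K$, and $G[D]$ is $(d-s)$-regular, where $1\le s=|L|\le d$. For $s=d$ we get $H_{n,d}$, and for $s=1$ we get $K'_{n,d}$. If $1<s<d$, then the join of $G[D]$ with $K_{s-1}$ is hamiltonian by Dirac's theorem. Hence $D$ can be partitioned into at most $s-1$ paths. Linking them through $L$ and closing up in $K$ gives a hamiltonian cycle of $G$, a contradiction.

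\medskip
{\bf Case 2:} $|D|=m+1$. Then $n=2m+2$ and $|K|=m+1$, and every vertex of $K$ has degree greater than $m$. It suffices to find $c_1\in K$ with no neighbor of degree $m$ in $D$, since we can then take $r=m$ and $S=K-c_1$. We may assume that $D$ has a vertex of degree $m$. Let $c_1\in K$ be one of its nonneighbors. Then $\deg(c_1)=m+1$, so $c_1$ has a unique neighbor $x$ in $D$.

Suppose that $\deg(x)=m$, and let $Q$ be a hamiltonian path from $x$ to some $c\in K$. By~\eqref{pred}, $Q=x\,c_1c_2\ldots c$ with $c_2\in K-c$. The path $x\,c_1c\ldots c_2$ is hamiltonian as well. Hence the set $Y=N(x)-c_1$ avoids $c$ and $c_2$, and by~\eqref{pred} each $y\in Y$ has both its neighbors on $Q$ in $D-x$.

The last vertex $z$ of $D$ on $Q$ is therefore not followed by a vertex of $Y$. As $|Y|=m-1$, every other vertex of $D-x$ is. If $Y\cap D\neq\emptyset$, then the last $y\in Y\cap D$ has $y^+\in D$, so $y\ne z$ and $y^+\in Y\cap D$, which is impossible. Thus $Y\subseteq K\setminus\{c,c_1,c_2\}$, a set of size $m-2$. This is a contradiction.
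\end{proof}

\section{Counting embeddings}\label{s4}

Let $V(G)=D\cup K$ be a partition with $|D|\ge r$ and $q:=|K|\ge r$, in which all vertices of $D$ have degree at most $r$. Let $F$ have $t\geq 2$ vertices. For $U\subseteq V(F)$, let $\partial U$ be the set of vertices outside $U$ with a neighbor in $U$. The letter $I$ always denotes an independent set of $F$, possibly empty, and we write $i=|I|$ and $j=|\partial I|$. For $q\ge t$ put
\[
T_I=(|D|)_i\,(r)_j\,(q-j)_{t-i-j}=(|D|)_i\,\frac{(r)_j}{(q)_j}\,(q)_{t-i}.
\]
Consider the graph in which $K$ is a clique and $D$ is an independent set joined to $r$ fixed vertices of $K$. Then $T_I$ counts the embeddings into this graph that map exactly $I$ to $D$. Hence
\begin{equation}\label{T}
\sum_I T_I\le N(H_{n,r},F),\qquad\text{with equality if }|D|=r.
\end{equation}

For an embedding $\varphi$ of $F$ into $G$, let $A=\varphi^{-1}(D)$. A \emph{root set} of $\varphi$ is a set $I$ consisting of one vertex from each component of $F[A]$. Put $k(\varphi)=|A|-|I|$, and let $\Phi_I$ be the set of embeddings having $I$ as a root set. The number of root sets of $\varphi$ is the product of the orders of the components, which is at least $k(\varphi)+1$. So every family $\mathcal F$ of embeddings satisfies
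\begin{equation}\label{roots}
|\mathcal F|\le\sum_I\ \sum_{\varphi\in\mathcal F\cap\Phi_I}\frac1{k(\varphi)+1}.
\end{equation}
We will use that, by convexity, $t^{k/t}\le k+1$ for $0\le k\le t-1$.

Fix a linear order of $V(F)$. We \emph{explore} $\varphi\in\Phi_I$ as follows. Initially the vertices of $I$ count as examined. We next examine the vertices $v\in\partial I$ in order, and call the first neighbor of $v$ in $I$ its \emph{parent} $p(v)$. After that, while some unexamined vertex has an examined neighbor in $A$, we examine the first such vertex $v$ and let $p(v)$ be its first such neighbor. The process examines exactly $A\cup\partial A$. At each step, $v$ and $p(v)$ are determined by which of the examined vertices lie in $A$, and $\varphi(v)$ is one of the at most $r$ neighbors of $\varphi(p(v))$.

\begin{lem}\label{complete}
Let $q\ge r+t$, and fix $I$ and a map $\psi:I\cup\partial I\to V(G)$. Then
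\[
\sum_\varphi(1-t/q)^{k(\varphi)}\le(q-j)_{t-i-j},
\]
where the sum is over all $\varphi\in\Phi_I$ extending $\psi$.
\end{lem}

\begin{proof}
Continue the exploration after $\partial I$, revealing the image of each examined vertex. The possible outcomes are the leaves of a tree in which each node has at most $r$ children. Hence $\sum r^{-e}\le1$, where $e$ is the number of further steps in an outcome.

An outcome determines $k=k(\varphi)$ and uses $j+e-k$ vertices of $K$. The other $w=t-i-j-e$ vertices of $F$ go to $K$, in at most $(b+k)_w$ ways, where $b=q-j-e$. Since $b+k\le q$ and $b-w\ge q-t$,
\[
\frac{(b+k)_w}{(b)_w}=\prod_{l=1}^k\frac{b+l}{b-w+l}\le\Big(\frac q{q-t}\Big)^k.
\]
So the outcome contributes at most $(b)_w\le r^{-e}(q-j)_{t-i-j}$ to the sum.
\end{proof}

The next lemma sharpens \cite[Lemma 11]{FKL}.

\begin{lem}\label{cut}
If $n-d\ge d+t$ and $n-d\ge\min\{dt,\,2t^2/\ln t\}$, then $N(K'_{n,d},F)\le N(H_{n,d},F)$.
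\end{lem}

\begin{proof}
Take $r=d$, and let $K$ be the clique of order $q=n-d$. If $I\ne\emptyset$, then $I\cup\partial I$ can be placed in at most $(d)_i(d+1-i)_j\le(d)_i(d)_j$ ways. By Lemma~\ref{complete}, $\sum_{\varphi\in\Phi_I}(1-t/q)^{k(\varphi)}\le T_I$ for all $I$. By~\eqref{T} and~\eqref{roots}, it remains to check that $(1-t/q)^k\ge1/(k+1)$ for $0\le k<\min\{d,t\}$. If $q\ge dt$, the left side is at least $1-k/d\ge1/(k+1)$. If $q\ge2t^2/\ln t$, it is at least $e^{-2tk/q}\ge t^{-k/t}\ge1/(k+1)$.
\end{proof}

For $r>d$ we start from the count by maximal independent sets used in~\cite{FKL}. There it is compared with $(n-d)_t$, which leads to the term $3d^2$. We compare it with the exact count in $H_{n,d}$, term by term.

\begin{lem}\label{compare}
Suppose that $F$ has no isolated vertices, that $1\le d<r\le(n-t+2)/4$, and that an $n$-vertex graph $G$ has $r$ vertices of degree at most $r$. Put $\rho=r/(n-r-t+2)\le1/3$ and $a=(n)_t/(n-d)_t$. If
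\begin{equation}\label{cond}
\rho a+\frac{2(a-1)(1+\ln a)}t\le1,
\end{equation}
then $N(G,F)\le N(H_{n,d},F)$.
\end{lem}

\begin{proof}
Let $D$ be the set of these $r$ vertices. Put
\[
z=\frac{(n-d)_t}{(n-r)_t},\qquad A_i=\frac{(r)_i}{(n-r-t+i)_i},\qquad B_i=\frac{(d)_i}{(n-d-t+i)_i},\qquad\gamma_j=\frac{(d)_j}{(n-d)_j}.
\]
Then $B_i\le A_i$. Vandermonde's identity gives $\sum_i\binom tiA_i=az$ and $\sum_i\binom tiB_i=a$.

If $I$ is a maximal independent subset of $\varphi^{-1}(D)$, then $\varphi$ maps all vertices outside $I\cup\partial I$ to $V(G)\setminus D$. So at most $(r)_ir^j(n-r)_{t-i-j}\le(n-r)_tA_i\rho^j$ embeddings correspond to $I$. Together with~\eqref{T}, this gives
\[
N(G,F)\le(n-r)_t\sum_IA_i\rho^j,\qquad N(H_{n,d},F)=(n-d)_tZ,\quad\text{where } Z=\sum_IB_i\gamma_j\ge1.
\]

Let $\eta=\rho-d/(n-d)$, and note that $\eta\ge1/(n-d)$. We have $\gamma_j=\prod_{l<j}g_l$, where $g_l=\max\{d-l,0\}/(n-d-l)$. Moreover, $0\le\rho-g_l\le\eta+l/(n-d)\le(l+1)\eta$. Hence for $j\ge1$,
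\[
\rho^j-\gamma_j\le\rho^{j-1}\sum_{l<j}(\rho-g_l)\le\binom{j+1}2 3^{1-j}\eta\le\eta.
\]
Every $I\ne\emptyset$ has $j\ge1$, and so $A_i\rho^j-B_i\gamma_j\le(A_i-B_i)\rho+B_i\eta$. Summing over $I$ yields
\begin{equation}\label{diff}
\sum_IA_i\rho^j\le Z+\rho a(z-1)+\eta(a-1).
\end{equation}
Next,
\[
z=\prod_{u=d}^{r-1}\frac{n-u}{n-u-t}\ge1+\frac{(r-d)t}{n-d-t},\qquad\eta=\frac{(r-d)n+d(t-2)}{(n-d)(n-r-t+2)}.
\]
Since $d\le n/4$ and $dt/n\le\ln a$, it follows that
\[
\frac\eta{z-1}\le\frac{n+dt}{t(n-d)}\,(1+\rho)\le\frac{2(1+\ln a)}t.
\]
By~\eqref{cond}, the right side of~\eqref{diff} is at most $Z+z-1\le zZ$, as required.
\end{proof}

Finally, we need a version of \cite[Claim 12]{FKL}. For $2\le s\le n$ put
\begin{equation}\label{sigma}
\sigma_s(r)=\frac{N(H_{n,r},K_{1,s-1})}{(n-1)_{s-1}}=r+(n-2r)\frac{(n-r-1)_{s-1}}{(n-1)_{s-1}}+r\frac{(r)_{s-1}}{(n-1)_{s-1}}.
\end{equation}

\begin{lem}\label{stars}
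The sequence $\sigma_s(1),\dots,\sigma_s(m)$ is convex. If an $n$-vertex graph $G$ has $r\le m$ vertices of degree at most $r$, then $N(G,K_{1,s-1})\le N(H_{n,r},K_{1,s-1})$.
\end{lem}

\begin{proof}
Each of the last two terms of~\eqref{sigma} is a product of nonnegative convex sequences that are monotone in the same direction, so it is convex. Next, $N(G,K_{1,s-1})=\sum_v(\deg(v))_{s-1}$. If $v$ is not one of the $r$ given vertices and is adjacent to $b_v$ of them, then $\deg(v)\le n-r-1+b_v$. Here $0\le b_v\le r$ and $\sum b_v\le r^2$. By convexity, the resulting bound is largest when $r$ of the numbers $b_v$ equal $r$ and the others vanish, as in $H_{n,r}$.
\end{proof}

\section{The threshold for $H_{n,d}$ and proofs of Theorems~\ref{exact} and~\ref{threshold}}\label{s5}

When bounding $\ex_d(n,F)$ from above, we may assume that $G$ is saturated, and we let $r$ be given by Lemma~\ref{structure}. We may also assume that $F$ has an edge and delete its isolated vertices, since this divides $N(G,F)$ by a number depending only on $n$ and $F$.

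Put $R_s=(n-d-1)_{s-1}/(n-1)_{s-1}$. For $n\ge7$, bounding the factors in~\eqref{sigma} by $1/2$ gives $\sigma_s(m)\le m+m2^{1-s}+2\cdot2^{2-s}\le m+n2^{1-s}$. Also, the last term of~\eqref{sigma} is nondecreasing in $r$. Therefore
\begin{equation}\label{criterion}
(n-2d)R_s\ge m-d+n2^{1-s}\ \Longrightarrow\ \sigma_s(d)\ge\sigma_s(m)\ \Longrightarrow\ (n-2d)R_s\ge m-d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{exact}]
Clearly (i) implies (ii). Assume (ii), and let $\theta=(m-d)/(n-2d)$. As $d<m$, we have $1/4\le\theta<1/2$ and $\theta\ge1/2-1/(n-2d)$. By~\eqref{criterion},
\[
\theta\le R_t\le\min\Big\{e^{-d(t-1)/n},\ \frac{n-t}{n-1}\Big\}.
\]
The first upper bound gives $d<0.015n$. The second then gives $n\ge2t-3\ge197$, so $\theta>0.494$. Using the first bound again, we obtain
\[
d\le0.0072n,\qquad dt\le0.72n,\qquad\frac{(n-d)_t}{(n)_t}=\Big(1-\frac dn\Big)R_t\ge0.49.
\]

Let $F$ have $s$ vertices, none isolated, where $2\le s\le t$. Since the factors $1-d/(n-l)$ decrease with $l$,
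\begin{equation}\label{low}
\frac{N(H_{n,d},F)}{(n)_s}\ge\frac{(n-d)_s}{(n)_s}\ge0.49^{s/t}.
\end{equation}
If $r=d$, we are done by Lemmas~\ref{structure} and~\ref{cut}.

\medskip
{\bf Case 1:} $d<r\le n/8$. Then $r\le(n-s+2)/4$, and we apply Lemma~\ref{compare} with $s$ in place of $t$. By~\eqref{low}, $a\le2.05^{s/t}\le1+1.05s/t$. So the left side of~\eqref{cond} is at most $2.05/3+2\cdot1.05\cdot1.72/t<1$.

\medskip
{\bf Case 2:} $r>n/8$. With $x=r/n$, Lemma~\ref{stars} gives
\[
\frac{N(G,K_{1,b-1})}{(n)_b}\le x+(1-2x)(1-x)^{b-1}+x(1.006x)^{b-1}.
\]
The right side is convex on $[1/8,1/2]$. The table shows its values at the endpoints, rounded up, and the values of $0.896^b$, rounded down.
\[
\begin{array}{c|ccccc}
b&2&3&4&5&6\\\hline
x=1/8&0.797&0.702&0.628&0.565&0.510\\
x=1/2&0.752&0.627&0.564&0.533&0.517\\
0.896^b&0.802&0.719&0.644&0.577&0.517
\end{array}
\]
Hence $N(G,K_{1,b-1})\le0.896^b(n)_b$ for $2\le b\le6$.

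{\em Case 2.1:} $s\le7$. Considering one edge of $F$, we get $N(G,F)/(n)_s\le0.896^2<0.49^{s/t}$, and~\eqref{low} applies.

{\em Case 2.2:} $s\ge8$ and $F$ is not a star. Then $F$ has a spanning forest of at least two stars, each of order at least two. (A minimal spanning subgraph without isolated vertices is a star forest. If it is a single star, use an edge of $F$ between two of its leaves.) If one of these stars has at least six vertices, let $F_0=K_{1,5}\cup K_2$. Otherwise, delete stars and leaves to get a forest $F_0$ of order $8$ or $9$ without isolated vertices. In both cases $F_0\subseteq F$ has order $h\in\{8,9\}$, and its components are stars of orders between $2$ and $6$. Embedding them separately,
\[
\frac{N(G,F)}{(n)_s}\le\frac{N(G,F_0)}{(n)_h}\le\frac{(0.896n)^h}{(n)_h}\le\frac{0.896^h}{1-\binom h2/197}<0.49,
\]
and~\eqref{low} applies again.

{\em Case 2.3:} $s\ge8$ and $F$ is a star. By Lemma~\ref{stars}, it suffices to show that $\sigma_s(d)\ge\sigma_s(m)$. For $s=t$ this is (ii). For $s<t$ we have $R_s\ge R_t^{(s-1)/(t-1)}$ and $(t-s)/(t-1)\ge1/s$. Since $m-d\ge0.48n$,
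\[
(n-2d)R_s\ge(m-d)\theta^{-(t-s)/(t-1)}\ge(m-d)2^{1/s}\ge m-d+\frac{0.33n}s\ge m-d+n2^{1-s}.
\]
Now use~\eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Let $n\ge4dt$. We may assume that $F$ has no isolated vertices. If $r=d$, apply Lemmas~\ref{structure} and~\ref{cut}. We have $(n-d)_t/(n)_t\ge1-dt/n\ge3/4$. So if $d<r\le(n-t+2)/4$, then the left side of~\eqref{cond} is at most $4/9+(1+\ln(4/3))/3<1$, and Lemma~\ref{compare} applies.

For larger $r$ we have $n/6\le r\le(n-1)/2$. Then $G$ has at most $\binom{n-r}2+r^2\le\frac34\binom n2$ edges, as one checks at the two endpoints of this interval. Hence $N(G,F)\le\frac34(n)_t\le(n-d)_t\le N(H_{n,d},F)$. Thus $n_0(d,t)\le4dt$.

Put $\nu=t/(1-2^{-1/d})$, so that $dt/\ln2\le\nu\le2dt$. For bounded $t$, the estimate $n_0(d,t)=\nu+O(d)$ follows from the above. Let $t$ be large and $1.2dt\le n\le4dt$. Then
\[
\ln R_t=\sum_{l=1}^d\ln\Big(1-\frac{t-1}{n-l}\Big)=d\ln(1-t/n)+O(1/t).
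\]
Both bounds on $R_t$ in~\eqref{criterion} are $1/2+O(1/t)$. The function $n\mapsto d\ln(1-t/n)$ equals $-\ln2$ at $\nu$, and its derivative is at least $1/(16dt)$ in our range. So for an absolute constant $c$, condition (ii) holds in this range when $n\ge\nu+cd$ and fails when $n\le\nu-cd$. Theorem~\ref{exact} gives the estimate.

Finally, let $d=1$ and $t\ge100$. Then $(n-2)R_t=n-t-(n-t)/(n-1)$. This is less than $m-1$ for $n=2t-3$, and at least $m-1/2\ge m-1+n2^{1-t}$ for $2t-2\le n\le4t$. By~\eqref{criterion} and Theorem~\ref{exact}, $n_0(1,t)=2t-2$.
\end{proof}

\section{Arbitrary minimum degree and a proof of formula~\eqref{formula}}\label{s6}

We now compare $G$ with $H_{n,r}$. Inequality~\eqref{S} will compensate for the edges from $D$ to $K\setminus S$, and the factor $1/(k+1)$ in~\eqref{roots} for the edges inside $D$. We abbreviate ``system of distinct representatives'' to SDR.

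\begin{lem}\label{lists}
Let $|S|=r\ge15t$, $\varepsilon=3t/r$ and $h\le t$. Suppose that sets $L_1,\dots,L_h$ and numbers $b_1,\dots,b_h\ge0$ satisfy $|L_v|+b_v+\frac14|L_v\setminus S|\le r$ for all $v$. Then these sets have at most
\[
(r)_h\prod_{v=1}^h\Big(1-(1-\varepsilon)\frac{b_v}r\Big)
\]
SDRs.
\end{lem}

\begin{proof}
Replace the sets by $S$ one at a time, starting with those of size at most $r/2$. We show that the number of SDRs before replacing $L_v$ is at most $1-(1-\varepsilon)b_v/r$ times the number afterwards. We may assume that the other current sets have an SDR. Let $U$ be the range of a uniformly random one. The ratio in question is $\E|L_v\setminus U|/\E|S\setminus U|$, so it suffices to prove that
\[
\Delta:=\E|S\setminus U|-\E|L_v\setminus U|\ge(1-\varepsilon)b_v.
\]
If $|L_v|\le r/2$, then $\Delta\ge r-|L_v|-t\ge(1-2t/r)(r-|L_v|)\ge(1-\varepsilon)b_v$.

Otherwise, all current sets have size at least $r/2$. Given the other representatives, each representative is uniform on at least $r/2-t\ge r/3$ elements. So any given element lies in $U$ with probability at most $\varepsilon$. Since $|S\setminus L_v|\ge b_v+\frac54|L_v\setminus S|$ and $\varepsilon\le1/5$,
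\[
\Delta\ge(1-\varepsilon)|S\setminus L_v|-|L_v\setminus S|\ge(1-\varepsilon)b_v.\qedhere
\]
\end{proof}

Suppose that $V(G)=D\cup K$ and $S\subseteq K$ satisfy~\eqref{S}, with $15t\le|S|=r\le|D|$ and $r\le m$. Put $\varepsilon=3t/r$, and let $\beta(x)=|N(x)\cap D|/r$ for $x\in D$.

We define a \emph{random exploration} from $I$, which builds a set $A\supseteq I$ and a map $\psi:A\to D$. Start with a uniformly random injection $\psi:I\to D$, and examine vertices by the rules of Section~\ref{s4}. When $v$ is examined, put $x=\psi(p(v))$. For each $x'\in N(x)\cap D$, with probability $(1-\varepsilon)/r$ add $v$ to $A$ and set $\psi(v)=x'$. With the remaining probability $1-(1-\varepsilon)\beta(x)$, leave $v$ out of $A$. Let $\pi_I(k)$ be the probability that finally $|A\setminus I|=k$.

\begin{lem}\label{random}
For all $I$ and $k$,
\[
|\{\varphi\in\Phi_I:k(\varphi)=k\}|\le e^{9tk/r}\,\pi_I(k)\,T_I.
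\]
Consequently, if $r\ge15t^2/\ln t$, then $N(G,F)\le N(H_{n,r},F)$.
\end{lem}

\begin{proof}
Fix a set $A$ with $|A\setminus I|=k$ such that $I$ has exactly one vertex in each component of $F[A]$. Fix an embedding $\psi$ of $F[A]$ into $G[D]$. The random exploration produces $(A,\psi)$ with probability
\[
\pi=\frac{\Pi}{(|D|)_i}\Big(\frac{1-\varepsilon}r\Big)^k,\qquad\text{where }\Pi=\prod_{v\in\partial A}\big(1-(1-\varepsilon)\beta(\psi(p(v)))\big).
\]
Let $h=|\partial A|$. By~\eqref{S}, Lemma~\ref{lists} applies to the sets $L_v=N(\psi(p(v)))\cap K$, $v\in\partial A$, with $b_v=r\beta(\psi(p(v)))$. So the number of embeddings $\varphi$ with $\varphi^{-1}(D)=A$ that extend $\psi$ is at most
\begin{equation}\label{ext}
\Pi\,(r)_h(q-h)_{t-i-k-h}=\Pi\,\frac{(r)_h}{(q)_h}\,(q)_{t-i-k}.
\end{equation}
We have $j\le h+k$, and the ratios of consecutive terms of the sequence $(r)_l/(q)_l$, $0\le l\le t$, lie between $(r-t)/q$ and $1$. Hence
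\[
\frac{(r)_h}{(q)_h}\le\frac{(r)_j}{(q)_j}\Big(\frac q{r-t}\Big)^k.
\]
Also $(q)_{t-i-k}\le(q)_{t-i}(q-t)^{-k}$, and
\[
\frac q{(r-t)(q-t)}\le\frac r{(r-t)^2}\le\frac{1+\varepsilon}r.
\]
Thus~\eqref{ext} is at most $\pi T_I\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^k\le\pi T_Ie^{3\varepsilon k}$. Summing over $(A,\psi)$ proves the first statement. If $r\ge15t^2/\ln t$, then $e^{9tk/r}\le t^{k/t}\le k+1$ for $k<t$, and the second statement follows from~\eqref{T} and~\eqref{roots}.
\end{proof}

\begin{proof}[Proof of~\eqref{formula}]
Let $C_1=10^5$, and let $C$ be sufficiently large. Since $t^2/\ln t$ increases for $t\ge2$, we may assume that $F$ has no isolated vertices. Let $G$ be saturated with $\delta(G)\ge d$, and apply Lemma~\ref{structure}. By Lemma~\ref{random}, we may assume that $r<15t^2/\ln t\le15n/C$. Then $r<m$, $|D|=r$ and $q=n-r$. As $t\le n/C$, we have $q-t\ge n/2$.

\medskip
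{\bf Case 1:} $r<C_1t$. If $r=d$, apply Lemmas~\ref{structure} and~\ref{cut}. Otherwise apply Lemma~\ref{compare}. With $\lambda=2C_1/C$, we have $\rho\le\lambda(\ln t)/t$ and $\ln a\le dt/(n-d-t)\le\lambda\ln t$. Since $a-1\le a\ln a$, the left side of~\eqref{cond} is at most
\[
\lambda\,t^{\lambda-1}(\ln t)(3+2\lambda\ln t).
\]
For small $\lambda$, this is below $1$ for all $t\ge2$. Hence $N(G,F)\le N(H_{n,d},F)$.

\medskip
{\bf Case 2:} $r\ge C_1t$. We show that $N(G,F)\le N(H_{n,r},F)$. Put
\[
k_0=\frac r{30t},\qquad\mu_I=1-\pi_I(0),\qquad X=\sum_I\mu_IT_I.
\]
For $1\le k\le k_0$ we have $e^{9tk/r}/(k+1)<3/4$. By~\eqref{roots} and Lemma~\ref{random}, the number of embeddings with $k(\varphi)\le k_0$ is at most $\sum_IT_I-X/4$. So it suffices to show that the number $Y$ of embeddings with $k(\varphi)>k_0$ is at most $X/4$.

For an injection $\psi:I\to D$, let $\Lambda=\sum_{v\in\partial I}\beta(\psi(p(v)))$. Taking expectations over $\psi$, we have
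\[
\mu_I=\E\Big[1-\prod_{v\in\partial I}\big(1-(1-\varepsilon)\beta(\psi(p(v)))\big)\Big].
\]
The inequality $1-e^{-0.8\Lambda}\ge\frac12\min\{1,\Lambda\}$ and the union bound give
\begin{equation}\label{mu}
\tfrac12\,\E\min\{1,\Lambda\}\le\mu_I\le\sum_{u\in I}\mu_{\{u\}}.
\end{equation}

Let $I\ne\emptyset$. Choose a vertex of $I$ of maximum degree $g$ in $F$, and put $\ell(I)=j-g$. Its neighbors can be placed in at most $(r)_g$ ways. So, given $\psi$, the set $\partial I$ can be placed in at most $(r)_gr^{j-g}$ ways. If $k(\varphi)\ge1$, then some $v\in\partial I$ is mapped to $D$, and there are $r\Lambda$ choices for $v$ and its image. As $(r)_{g-1}\le2(r)_g/r$, the number of placements of $\partial I$ that meet $D$ is at most
\[
2\min\{1,\Lambda\}\,(r)_g\,r^{j-g}\le2\min\{1,\Lambda\}\,(r)_j\,e^{2t\ell(I)/r}.
\]
Since $q\ge4t^2/\ln t$, we have $(1-t/q)^{-k}\le t^{k/(2t)}\le\sqrt{k+1}$. Thus $1/(k+1)\le k_0^{-1/2}(1-t/q)^k$ for $k_0<k<t$. Now~\eqref{roots}, Lemma~\ref{complete} and~\eqref{mu} yield
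\begin{equation}\label{Y}
Y\le\frac4{\sqrt{k_0}}\sum_{I\ne\emptyset}\mu_IT_I\,e^{2t\ell(I)/r}.
\end{equation}

Put $y=r/(q-t)\le1/6$ and $\ell_0=ty/\ln(1/(2y))$. The formula for $T_I$ shows that $T_I\le T_{\{u\}}\,y^{\,i-1+\ell(I)}$ for every $u\in I$. Also $e^{2t/r}\le2$. By~\eqref{mu}, the terms with $\ell(I)>\ell_0$ contribute to the sum in~\eqref{Y} at most
\[
\sum_{u\in V(F)}\mu_{\{u\}}T_{\{u\}}\sum_{I\ni u}y^{i-1}(2y)^{\ell_0}\le e^{ty}(2y)^{\ell_0}X=X.
\]
Therefore $Y\le4BX/\sqrt{k_0}$, where
\[
B=1+e^{2t\ell_0/r}\le1+\exp\Big(\frac{4\ln t}{C\ln(1/(2y))}\Big).
\]
It remains to check that $k_0\ge256B^2$. If $2y\le t^{-1/2}$, then $B\le3$ and $k_0\ge C_1/30>2304$. Otherwise $r\ge n/(4\sqrt t)$, so $k_0\ge C\sqrt t/(120\ln t)$, while $B\le2t^{4/C}$. For large $C$, this gives the required inequality for all $t\ge2$.
\end{proof}

\section{Constructions and a proof of Theorem~\ref{middle}}\label{s7}

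\begin{proof}[Proof of the second part of Theorem~\ref{all}]
Write $t=2h$ and $F=2K_h$. The hypotheses give $n=2m+1$ and $2t\le m<h^2/(2\ln(2h+2))$. The graph $H_{n,m}$ is the join of $K_m$ with an independent set of order $m+1$, and each component of $F$ uses at most one vertex of this set. Hence
\[
N(H_{n,m},F)\le(h+1)^2(m+1)^2(m)_{t-2}\le4(h+1)^2(m)_t.
\]
The graph $K'_{n,m}$ contains two disjoint copies of $K_m$, so
\[
N(K'_{n,m},F)\ge\big((m)_h\big)^2\ge e^{h^2/m}(m)_t>4(h+1)^2(m)_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{middle}]
We may assume that $\xi<\alpha-\zeta$ and $\alpha+\zeta<1/2$. For a large integer $s$, put $a=\lfloor\alpha s\rfloor$ and $b=s-a$. Let $F$ be the disjoint union of $K_b$ and $a$ copies of $K_{1,s}$, and let $t=|V(F)|$. For fixed $s$ we have $N(H_{n,r},F)/n^t=f_s(r/n)+O(1/n)$ uniformly in $r$, where
\[
f_s(x)=\big(x+(1-2x)(1-x)^s+x^{s+1}\big)^a\,\big((1-x)^b+bx^b\big).
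\]
On $[\xi/2,1/2]$, the last factor lies between $(1-x)^b$ and $(b+1)(1-x)^b$. So $f_s(x)^{1/s}$ tends to $x^\alpha(1-x)^{1-\alpha}$ uniformly on this interval as $s\to\infty$. The limit has its unique maximum at $\alpha$. Hence, for a suitable fixed $s$ and all large $n$, every maximizer $r$ in~\eqref{formula} satisfies $|r-\alpha n|<\zeta n$. In particular, neither $H_{n,d}$ nor $H_{n,m}$ is extremal.

The graph $K'_{n,d}$ satisfies~\eqref{S} with $r=d$, if $K$ is its clique of order $n-d$ and $S$ contains the cut vertex. By Lemma~\ref{random}, $N(K'_{n,d},F)\le N(H_{n,d},F)$ for large $n$. So $K'_{n,d}$ is not extremal either.
\end{proof}

\section{Two remaining questions}

\begin{itemize}
\item Does Theorem~\ref{exact} hold for $4\le t<100$? Our numerical estimates do not cover this range. Some lower bound on $t$ is necessary. For $t=3$, large $n$ and $d=\lfloor0.17n\rfloor$, formula~\eqref{sigma} shows that (ii) holds, while $H_{n,m}$ has more edges than $H_{n,d}$. So (i) fails for $F=K_2\cup K_1$.

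\item Theorem~\ref{all} determines the threshold for~\eqref{formula} only up to a constant factor, and we have not optimized $C$. What is the best constant as $t\to\infty$?
\end{itemize}

\end{document}
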